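\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\inj}[1]{\|#1\|_{\mathrm{inj}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SOS}{SOS}
\DeclareMathOperator{\tr}{tr}

\title{The Exact Threshold for a Spectral Gap in Random Hypergraphs\\
and Its Certification in Polynomial Time}
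\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucca and Pesenti (2026) proved that a random $r$-uniform hypergraph with $n$
vertices and $m\gg n^{r/2}$ expected edges has a spectral gap in the sense of
Friedman and Wigderson. We locate the transition exactly. For $r\ge5$ it is
sharp and occurs at $m=\sqrt2\,(n/r)^{r/2}$. For $r=3,4$ it is not sharp, and
we find the limit law of the gap. We also show that at every polynomially sparse
density, the second eigenvalue is asymptotically that of a subhypergraph of
bounded size. The main tool is a deterministic localization inequality.

We then answer the algorithmic question that motivated their work. For
$m=O(n^{r/2})$, a deterministic polynomial-time algorithm certifies the second
eigenvalue up to any fixed additive error. In particular, a spectral gap can be
certified efficiently as soon as it appears.
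\end{abstract}

\section{Introduction}

How many edges does a random hypergraph need before its first eigenvalue
separates from the second, and can an efficient algorithm prove that it has done
so? We answer both questions for the eigenvalues introduced by Friedman and
Wigderson~\cite{FW}. Throughout, $r\ge3$ is fixed and $n\to\infty$.

\begin{definition}[Erd\H{o}s--R\'enyi model]
We write $H\sim\mathcal H_r(n,p)$ if the $r$-subsets of $[n]$ are edges of $H$
independently with probability $p$. The adjacency tensor $T$ of $H$ has
$T_{i_1,\dots,i_r}=1$ when $\{i_1,\dots,i_r\}\in H$, and zeros elsewhere.
\end{definition}

\begin{definition}[Second eigenvalue and spectral gap]
Let $\inj S$ be the maximum of $|\ip{S,x_1\otimes\dots\otimes x_r}|$ over unit
vectors $x_1,\dots,x_r$. The second eigenvalue and the spectral gap of $H$ are
\[
 \lambda:=\inj{T-\E T},\qquad \gap:=\inj T-\lambda .
\]
\end{definition}

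The main theorem of Lucca and Pesenti~\cite[Theorem 1.3]{LP} states that
$\gap=(1-o(1))pn^{r/2}$ with high probability if $pn^{r/2}\to\infty$. It rests
on the bound $\lambda=O_{r,\eps}(1)$ for $p\le n^{-1-\eps}$. Since then, Zhou
and Zhu~\cite{ZZ} have found the order of the centered norm of Bernoulli tensors
at every density, Lin and Lu~\cite{LL} have proved the Seginer-type conjecture
of~\cite{LP}, and Dai and Wang~\cite{DW} have treated inhomogeneous Gaussian
tensors. These estimates hold up to constant factors. When $pn^{r/2}$ is of
constant order, so are both eigenvalues, and such estimates cannot locate the
transition.

\subsection{The threshold for a spectral gap}

We identify an $r$-uniform hypergraph $F$ with its set of edges. It has $e(F)$
edges, which cover $v(F)$ vertices. Put $x_e:=\prod_{i\in e}x_i$ and
\[
 P_F(x):=\sum_{e\in F}x_e,\qquad
 \rho(F):=\max_{\|x\|_2^2=r}P_F(x),\qquad
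 \kappa:=\frac{r!}{r^{r/2}} .
\]
The adjacency tensor of $F$ has injective norm $\kappa\rho(F)$. The
\emph{sunflower} $S_d$, made of $d$ edges through the same $r-1$ vertices, has
$\rho(S_d)=\sqrt d$. We call $F$ \emph{$\alpha$-sparse} if
$v(F')\ge\alpha e(F')$ for all $F'\subseteq F$. For $r\in\{3,4\}$, let
$\mathcal C_r$ be the set of isomorphism classes of $(r/2)$-sparse hypergraphs
with $v(F)=6$ and $e(F)=12/r$. Finally, let $d_3:=3$ and $d_r:=2$ for $r\ge4$.

\begin{theorem}[Exact threshold]\label{thm:threshold}
Suppose that $pn^{r/2}\to c\in(0,\infty)$. Then
\[
 (\lambda,\gap)\longrightarrow\bigl(\kappa X,\ \max(c-\kappa X,0)\bigr)
 \qquad\text{in distribution},
\]
where $X=\sqrt2$ if $r\ge5$. If $r\in\{3,4\}$, then $X\ge\sqrt{d_r}$ is random,
with
\[
 \Pr(X\le t)=\exp\Bigl(-c^{12/r}
 \sum_{F\in\mathcal C_r:\ \rho(F)>t}\frac1{|\Aut F|}\Bigr)
 \qquad\text{for }t\ge\sqrt{d_r}.
\]
\end{theorem}

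The expected number of edges is $m\sim(c/\kappa)(n/r)^{r/2}$. So for $r\ge5$ the
gap opens at $m=\sqrt2\,(n/r)^{r/2}$. For $r=3$ the smallest and largest values
of $X$ are $\sqrt3$ and $2$, and for $r=4$ they are $\sqrt2$ and $\sqrt3$. When
$c/\kappa$ lies between these values, the limiting gap is positive with a
probability strictly between $0$ and $1$.

\begin{example}
The four members of $\mathcal C_4$ have polynomials
\begin{gather*}
 x_1x_2x_3(x_4+x_5+x_6),\qquad x_1x_2(x_3x_4+x_4x_5+x_5x_6),\\
 x_1(x_2x_3x_4+x_2x_3x_5+x_4x_5x_6),\qquad
 x_1x_2x_3x_4+x_3x_4x_5x_6+x_5x_6x_1x_2 .
\end{gather*}
Their values of $\rho$ are $\sqrt3$, $\frac{1+\sqrt5}2$, $\frac4{\sqrt7}$,
$\frac43$, and they have $36$, $4$, $4$, $48$ automorphisms. Hence $X$ takes
four values, and $\Pr(X=\sqrt2)=e^{-19c^3/36}$.
\end{example}

\subsection{The second eigenvalue in the whole sparse regime}

Our method applies throughout the range in which~\cite{LP} gives
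$\lambda=O(1)$. For $1<\alpha<r$, define
\[
 d(\alpha):=\Bigl\lfloor\frac{r-1}{\alpha-1}\Bigr\rfloor,\qquad
 \Lambda_r(\alpha):=\max\{\rho(F):F\text{ is $\alpha$-sparse},\
 e(F)\le d(\alpha)\}.
\]
This is a maximum over finitely many hypergraphs.

\begin{theorem}[Sparse regime]\label{thm:sparse}
The following statements hold with high probability.
\begin{enumerate}
\item[(a)] If $p\le n^{-1-\eps}$ for a fixed $\eps>0$, then
$\inj T=\max(\inj{\E T},\lambda)+o(1)$.
\item[(b)] If $p=n^{-\alpha+o(1)}$ with $1<\alpha<r$, then
$\lambda\le\kappa\Lambda_r(\alpha)+o(1)$. If none of
$\alpha,2\alpha,\dots,d(\alpha)\alpha$ is an integer, then
$\lambda=\kappa\Lambda_r(\alpha)+o(1)$.
\item[(c)] If $p=n^{-\alpha+o(1)}$ with $1<\alpha<r$, and $\delta>0$, then
$\lambda/\kappa$ is within $\delta$ of
$\max\{\rho(F):F\subseteq H,\ e(F)\le k_0\}$, where $k_0=k_0(r,\alpha,\delta)$.
\end{enumerate}
Moreover, $\Lambda_3(\alpha)=\sqrt{d(\alpha)}$. Thus for $r=3$ we have
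$\lambda\to\frac2{\sqrt3}\lfloor\frac2{\alpha-1}\rfloor^{1/2}$ whenever
$\frac2{\alpha-1}$ is not an integer.
\end{theorem}

We do not have a closed form for $\Lambda_r$ in general. Sunflowers are not
always extremal; see Remark~\ref{rem:triangle}.

\subsection{Certifying the second eigenvalue}

An upper bound on $\lambda$ rules out large independent sets, which links it to
the refutation of random constraint satisfaction problems. For this reason,
Lucca and Pesenti~\cite[Section 1.2]{LP} asked whether $\lambda$ can be computed
efficiently for sparse random hypergraphs. They noted that flattening loses a
factor $O(\log n)$ at $p=n^{-r/2}$. We reduce this factor to $1+\delta$.

\begin{theorem}[Certification]\label{thm:cert}
For every $\delta>0$ there is a deterministic algorithm which, given $H$ and
$p$, runs in time $n^{O_{r,\delta}(1)}$ and outputs a number $\hat\lambda$ with
$\hat\lambda\ge\lambda$ on every input. For every $p=p(n)$, with high
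probability over $H\sim\mathcal H_r(n,p)$,
\[
 \hat\lambda\le\lambda+\delta\bigl(1+\sqrt{pn^{r/2}}\bigr).
\]
\end{theorem}

The all-ones vector shows that $\gap\ge r!\,e(H)n^{-r/2}-\hat\lambda$. In the
setting of Theorem~\ref{thm:threshold}, this certifies a positive gap to any
fixed accuracy. When $pn^{r/2}\to\infty$, it certifies
$\gap\ge(1-o(1))pn^{r/2}$, which is the conclusion of~\cite[Theorem 1.3]{LP}.

Certificates without logarithmic losses are known for Boolean test vectors, by
d'Orsi and Trevisan~\cite{dT} and, along the Kikuchi hierarchy, by Schmidhuber
and Hastings~\cite{SH}. Kothari and Xu~\cite{KX} proved sharp bounds for the
Kikuchi matrices of dense random tensors. Our setting combines sparsity with
arbitrary unit vectors. The usual treatment of atypical degrees is to normalize
by them. This is harmless for Boolean vectors, but a unit vector may concentrate
where the degrees are large.

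\subsection{Proof idea: localization and a choice of flattenings}

Let $B$ consist of the largest coordinates of a test vector. A discrepancy
argument in the tradition of Kahn and Szemer\'edi~\cite{FKS} shows that the
edges with at least three vertices outside $B$ contribute $o(1)$ after
centering. (That $\ell_\infty$ constraints improve the concentration of sparse
tensors was observed by Yuan and Zhang~\cite{YZ}.) The other edges may be
polynomially many, but they form a sparse hypergraph. Our localization
inequality says that if $\rho(F)>\sqrt d$, then $\rho(F)$ is attained on a
subhypergraph with $v<r-2+(1+1/d)e$. Sparsity then leaves only finitely many
candidates.

For the algorithm, we enumerate sets $B$ of constant size and bound the
delocalized part by a sum-of-squares relaxation. We analyze it with a Kikuchi
matrix~\cite{WEM}. Instead of normalizing by degrees, we choose a flattening
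separately for each monomial. Two choices per monomial suffice to keep
\emph{every} degree within a constant factor of its natural scale.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:sparse}
proves Theorems~\ref{thm:threshold} and~\ref{thm:sparse}, and
Section~\ref{sec:cert} proves Theorem~\ref{thm:cert}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Asymptotic notation:} Constants denoted by $C$ or hidden in
$\lesssim$ depend only on $r$. We take $n$ large in terms of all fixed
parameters. A random $o(1)$ term tends to zero in probability.

\paragraph{Symmetric tensors:} By Banach's theorem~\cite{Banach}, a symmetric
tensor $S$ satisfies $\inj S=\max_{\|x\|_2=1}|\ip{S,x^{\otimes r}}|$. Hence a
homogeneous polynomial $P$ of degree $r$ is $r\|P\|$-Lipschitz on the unit ball,
where $\|P\|$ is the maximum of $|P|$ on that ball.

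\paragraph{Concentration inequalities:} Let $Z$ be a sum of independent
variables with values in $[0,\Delta]$. Bernstein's inequality gives
$|Z-\E Z|\lesssim\sqrt{\Delta t\,\E Z}+\Delta t$ with probability at least
$1-2e^{-t}$. The Chernoff bound gives $\Pr(Z\ge z)\le(e\,\E Z/z)^{z/\Delta}$.
We also use the following consequence of~\cite{ZZ}: a tensor with independent
Bernoulli entries of means at most $p$ has centered norm
$\lesssim\sqrt{np+\log n}$ with high probability. Applied to the entries of $T$
with increasing indices, it gives
\begin{equation}\label{eq:ZZ}
 \lambda\lesssim\sqrt{np+\log n}.
\end{equation}

\paragraph{Small subhypergraphs:} We need two classical facts; see
\cite[Chapter 3]{JLR}, whose moment computations apply unchanged to hypergraphs.
First, if $p=n^{-\alpha+o(1)}$ and a fixed $F$ has $v(F')>\alpha e(F')$ for all
nonempty $F'\subseteq F$, then $H$ contains a copy of $F$ with high probability.
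Second, suppose that $pn^\alpha\to c$, and consider finitely many nonisomorphic
$F$ with $v(F)=\alpha e(F)$ and $v(F')>\alpha e(F')$ for all nonempty
$F'\subsetneq F$. Their numbers of copies in $H$ converge to independent Poisson
variables with means $c^{e(F)}/|\Aut F|$.

\section{Eigenvalues of sparse random hypergraphs}\label{sec:sparse}

Let $M:=\lceil\log^{2r+4}n\rceil$. For $B\subseteq[n]$, let $H_B$ be the set of
edges of $H$ with at most two vertices outside $B$, and put
$\rho^*:=\max_{|B|=M}\rho(H_B)$. We deduce Theorems~\ref{thm:threshold}
and~\ref{thm:sparse} from three lemmas, which are proved in
Sections~\ref{sec:local} to~\ref{sec:sparsity}.

\begin{lemma}[Localization inequality]\label{lem:local}
Let $F$ be an $r$-uniform hypergraph and let $d>0$ be real. If
$\rho(F)>\sqrt d$, then some $F_0\subseteq F$ satisfies
\[
 \rho(F_0)=\rho(F)\qquad\text{and}\qquad
 v(F_0)<r-2+\Bigl(1+\frac1d\Bigr)e(F_0).
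\]
\end{lemma}

\begin{lemma}[Removing the delocalized part]\label{lem:deloc}
Let $p\le n^{-1-\eps}$. With high probability, uniformly over unit vectors $x$,
\[
 \ip{T-\E T,x^{\otimes r}}=r!\,P_{H_B}(x)+o(1),
\]
where $B$ indexes the $M$ coordinates of $x$ of largest absolute value.
\end{lemma}

\begin{lemma}[Sparsity of the localized part]\label{lem:sparsity}
Let $1<\alpha'<\alpha$ and $p\le n^{-\alpha+o(1)}$. With high probability, $H_B$
is $\alpha'$-sparse for every $B$ with $|B|=M$.
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:threshold} and~\ref{thm:sparse}}

Let $p\le n^{-1-\eps}$, with $\eps<1$. Testing against a nonnegative maximizer
of $P_F$, and using Lemma~\ref{lem:deloc} for the upper bound, we get
\begin{equation}\label{eq:sandwich}
 \kappa\rho(F)-p\,v(F)^{r/2}\le\lambda\le\kappa\rho^*+o(1)
 \qquad\text{for all }F\subseteq H .
\end{equation}
With high probability, every $(r-2)$-set lies in $\lesssim n^2p+\log n$ edges.
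Then $v(H_B)\le n^{1-\eps/2}$ whenever $|B|=M$, and \eqref{eq:sandwich} gives
\begin{equation}\label{eq:rhostar}
 \lambda=\kappa\rho^*+o(1)\qquad\text{if }pn^{r/2}=O(1).
\end{equation}

\begin{corollary}[Extremal sparse hypergraphs]\label{cor:extremal}
Let $1<\alpha<r$. Every $\alpha$-sparse $F$ has $\rho(F)\le\Lambda_r(\alpha)$.
Moreover, $\Lambda_3(\alpha)=\sqrt{d(\alpha)}$.
\end{corollary}

\begin{proof}
Let $d=d(\alpha)$. Since $S_d$ is $\alpha$-sparse, $\Lambda_r(\alpha)\ge\sqrt d$.
Suppose that $\rho(F)>\sqrt d$, take $F_0$ from Lemma~\ref{lem:local}, and write
$k=e(F_0)$ and $w=v(F_0)-k$. Then
\[
 (\alpha-1)k\le w<r-2+k/d .
\]
Assume that $w=r-1+i$ with $i\ge0$. The right inequality gives $k\ge d+1+id$.
The left one gives $k<\frac{d+1}{r-1}w\le d+1+id$, a contradiction. Hence
$w\le r-2$, so $k\le d$ and $\rho(F)=\rho(F_0)\le\Lambda_r(\alpha)$.

If $r=3$, then $w=1$ and so $2k\le d$. Let $x$ be a maximizer for $F_0$, and
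order the numbers $y_i=x_i^2$ decreasingly. The first $j$ vertices span at most
$j-1$ edges, and at most one if $j=3$. So they span at most $\frac32(j-2)$ edges
for every $j\ge2$. By Cauchy--Schwarz, summation by parts and AM--GM,
\[
 \rho(F_0)^2\le k\sum_{e\in F_0}y_e\le\tfrac32k\,y_1y_2\sum_{j\ge3}y_j
 \le\tfrac32k\le d .
\]
Thus $\rho(F)>\sqrt d$ is impossible when $r=3$.
\end{proof}

With Lemma~\ref{lem:sparsity} and \eqref{eq:sandwich}, this recovers the bound
$\lambda=O_{r,\eps}(1)$ of~\cite{LP}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
(a) Let $c_n=pn^{r/2}$ and $x_0=\one/\sqrt n$. By Maclaurin's inequality,
$\inj{\E T}=\ip{\E T,x_0^{\otimes r}}=(1-o(1))c_n$. The variable
$\ip{T-\E T,x_0^{\otimes r}}$ has variance $O(p)$, so it is $o(1)$. Also
$\inj T\ge\kappa\rho^*\ge\lambda-o(1)$. This proves the lower bound.

For the upper bound, let $x\ge0$ be a unit vector with
$\ip{T,x^{\otimes r}}=\inj T$. By passing to subsequences, we may assume that
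$c_n$ is bounded or tends to infinity. In the first case, take $B$ as in
Lemma~\ref{lem:deloc}. Write $x=x'+x''$, where $x'$ is the restriction of $x$ to
the $o(n)$ vertices covered by $H_B$. Then
$\ip{\E T,x^{\otimes r}}\le p\|x\|_1^r\le c_n\|x''\|_2^r+o(1)$. By
Lemma~\ref{lem:deloc} and \eqref{eq:rhostar},
\[
 \inj T\le\lambda\|x'\|_2^r+c_n\|x''\|_2^r+o(1)\le\max(\lambda,c_n)+o(1).
\]
In the second case, $\lambda=O(1)$ gives
$c_n\ip{x,x_0}^r\ge\inj T-\lambda\ge(1-o(1))c_n$. So $\|x-x_0\|_2=o(1)$, and the
Lipschitz bound gives $\ip{T-\E T,x^{\otimes r}}=o(1)$. Hence
$\inj T\le\inj{\E T}+o(1)$.

(b) If $\alpha'<\alpha$ is close enough to $\alpha$, then $d(\alpha')=d(\alpha)$,
and every $\alpha'$-sparse hypergraph with at most $d(\alpha)$ edges is
$\alpha$-sparse. Thus $\Lambda_r(\alpha')=\Lambda_r(\alpha)$. The upper bound
follows from \eqref{eq:sandwich}, Lemma~\ref{lem:sparsity} and
Corollary~\ref{cor:extremal}. Under the non-integrality assumption, a hypergraph
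attaining $\Lambda_r(\alpha)$ satisfies its sparsity inequalities strictly. So
it appears in $H$, and \eqref{eq:sandwich} gives the lower bound.

(c) Let $z=\frac{r-1}{\alpha-1}>1$ and $d_0=\lceil z\rceil-1$. Then $S_{d_0}$
appears in $H$, and $d_0\ge z/2\ge\frac1{\alpha-1}$. Put $d=d_0+\delta$ and
choose $\alpha'\in(1+1/d,\alpha)$. By Lemmas~\ref{lem:local}
and~\ref{lem:sparsity}, either $\rho^*\le\sqrt d\le\rho(S_{d_0})+\delta/2$, or
$\rho^*=\rho(F_0)$ for some $F_0\subseteq H$ with
$e(F_0)<(r-2)/(\alpha'-1-1/d)$. Now apply \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $d=d_r$. Then $1+1/d<r/2$, and $S_d$ appears in $H$ with high probability.
Suppose that $\rho^*>\sqrt d$. By Lemmas~\ref{lem:local}
and~\ref{lem:sparsity}, $\rho^*=\rho(F_0)$ for an $\alpha'$-sparse
$F_0\subseteq H$ whose number $k$ of edges is bounded uniformly as
$\alpha'\uparrow r/2$. So if $\alpha'$ is close enough to $r/2$, then $F_0$ is
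$(r/2)$-sparse, and
\begin{equation}\label{eq:window}
 rk/2\le v(F_0)<r-2+(1+1/d)k .
\end{equation}
One edge covers $r$ vertices and two edges cover at least $r+1$, so the right
inequality forces $k\ge3$. For $r\ge5$, \eqref{eq:window} gives
$k<2(r-2)/(r-3)\le3$, which is impossible. For $r=4$ it forces
$(k,v(F_0))=(3,6)$. For $r=3$ it gives $k<6$ and has no integer solution for
$k\in\{3,5\}$, so $(k,v(F_0))=(4,6)$.

Set $\mathcal C_r=\emptyset$ for $r\ge5$. By \eqref{eq:sandwich}, we have shown
that
\[
 \lambda/\kappa=\max\bigl(\{\sqrt{d_r}\}\cup
 \{\rho(F):F\in\mathcal C_r\text{ appears in }H\}\bigr)+o(1).
\]
A nonempty proper subhypergraph of a member of $\mathcal C_r$ has $j\le d_r$
edges and at least $r-1+j>rj/2$ vertices. So the Poisson limit of
Section~\ref{sec:prelim} applies, and $\lambda/\kappa\to X$ in distribution.
Theorem~\ref{thm:sparse}(a) gives $\gap=\max(c-\lambda,0)+o(1)$.
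\end{proof}

\begin{remark}\label{rem:triangle}
Add $r-2$ common vertices to the three edges of a triangle. The resulting
hypergraph has $\rho=2$ and is $\frac{r+1}3$-sparse. So for $r\ge6$ and
$\frac{r+3}4<\alpha\le\frac{r+1}3$, we have
$\Lambda_r(\alpha)\ge2>\sqrt3=\sqrt{d(\alpha)}$.
\end{remark}

\subsection{Localization (proof of Lemma~\ref{lem:local})}\label{sec:local}

Let $x\ge0$ satisfy $\|x\|_2^2=r$ and $P_F(x)=\rho(F)$. Let $R$ index its $r-2$
largest coordinates. Writing $V(F')$ for the set of vertices covered by $F'$,
choose an inclusion-minimal minimizer $F_0\subseteq F$ of
\[
 F'\longmapsto|R\cup V(F')|-(1+1/d)\,e(F').
\]
This choice resembles the closure operation of Shelah and Spencer~\cite{SS}. The
empty hypergraph has value $r-2$. So if $F_0$ is nonempty, it satisfies the
required bound on $v(F_0)$. It remains to prove that $\rho(F_0)\ge\rho(F)$.

Put $U=R\cup V(F_0)$, $F_1=F\setminus F_0$, $s=\sum_{i\notin U}x_i^2$ and
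$t=\sum_{i\in U\setminus R}x_i^2$. Note that $s+t>0$. Since $F_0$ is a
minimizer,
\begin{equation}\label{eq:expand}
 \text{any $k$ edges of $F_1$ cover at least $(1+1/d)k$ vertices outside $U$.}
\end{equation}
In particular, each edge of $F_1$ has at least two vertices outside $U$. Label
the vertices outside $U$ by $1,2,\dots$ so that $x_1\ge x_2\ge\cdots$. For
$e\in F_1$, let $a(e)<b(e)$ be the two largest labels in $e$. Let $k_j$ count
the edges with $a(e)\le j$, and $k_j'$ those with $b(e)\le j$. The former edges
cover at most $j+k_j-k_j'$ vertices outside $U$. So \eqref{eq:expand} gives
$k_j'+k_j/d\le j$ for all $j$. Summation by parts yields
\[
 \sum_{e\in F_1}\bigl(x_{b(e)}^2+x_{a(e)}^2/d\bigr)\le s .
\]
Next, $x_e\le x_Rx_{a(e)}x_{b(e)}\le
\frac{\sqrt d}2x_R\bigl(x_{b(e)}^2+x_{a(e)}^2/d\bigr)$. Apply AM--GM to the
numbers $x_i^2$ for $i\in R$ and two copies of $\frac{s+t}2$. These $r$ numbers
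sum to $r$, so $x_R\frac{s+t}2\le1$. Therefore
\[
 P_{F_1}(x)\le\frac s{s+t}\sqrt d .
\]

Every edge of $F_0$ has at least two vertices in $U\setminus R$. If $t>0$,
delete the coordinates outside $U$ and multiply those in $U\setminus R$ by
$\sqrt{(s+t)/t}$. This preserves the norm and multiplies $P_{F_0}$ by at least
$(s+t)/t$. Hence $P_{F_0}(x)\le\frac t{s+t}\rho(F_0)$, which also holds if
$t=0$. Altogether,
\[
 \rho(F)\le\frac t{s+t}\,\rho(F_0)+\frac s{s+t}\,\sqrt d .
\]
Since $\rho(F)>\sqrt d$, this forces $\rho(F_0)\ge\rho(F)$. \qed

\subsection{Delocalized part (proof of Lemma~\ref{lem:deloc})}

Write $x=u+w$, where $u$ is the restriction of $x$ to $B$. Then
$\|w\|_\infty\le M^{-1/2}$. Expand $\ip{T-\E T,(u+w)^{\otimes r}}$. The terms
with at most two factors $w$ sum to $r!P_{H_B}(x)+O(pnM^{r/2})$, and this error
is $o(1)$. So it suffices to prove that, with high probability,
\begin{equation}\label{eq:three}
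 |\ip{T-\E T,x_1\otimes\dots\otimes x_r}|
 \lesssim(n^{-\eps/2}+M^{-1/2})\log^{r+1}n=o(1)
\end{equation}
whenever all $\|x_i\|_2\le1$ and three of the $x_i$ have
$\|x_i\|_\infty\le M^{-1/2}$.

Consider sets $A_i\subseteq[n]$ and integers $n\ge s_1\ge\dots\ge s_r\ge1$ with
$|A_i|\le s_i$ and $s_3\ge M$. Put
$Z=\ip{T,\one_{A_1}\otimes\dots\otimes\one_{A_r}}$ and $\Sigma=\prod_is_i$. The
variable $Z$ is a sum of independent terms in $[0,r!]$. Given the $s_i$, there
are at most $(n+1)^{rs_1}$ choices of all the sets, and at most $(n+1)^{rs_2}$
choices of $A_2,\dots,A_r$. By Bernstein's inequality and a union bound, with
high probability all choices satisfy
\[
 |Z-\E Z|\lesssim\sqrt{p\Sigma s_1\log n}+s_1\log n,\qquad
 Z+\E Z\lesssim np\,\Sigma/s_1+s_2\log n .
\]
For the second estimate we first enlarged $A_1$ to $[n]$. Use the first estimate
if $\sqrt\Sigma\ge n^{\eps/2}s_1$, and the second otherwise. As
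$\sqrt\Sigma\ge s_2\sqrt M$, we get
\[
 |Z-\E Z|\lesssim\sqrt\Sigma\,(n^{-\eps/2}+M^{-1/2})\log n .
\]
By the symmetry of $T$, the ordering of the $s_i$ plays no role.

Finally, write $x_i=\int_0^{\|x_i\|_\infty}(\one_{x_i>t}-\one_{x_i<-t})\,dt$.
The level sets at height $t$ have size at most
$s(t):=\min(n,\lceil t^{-2}\rceil)$. We have $s(t)\ge M$ for $t\le M^{-1/2}$,
and $\int_0^1\sqrt{s(t)}\,dt\lesssim\log n$. Integrating in each of the $r$
factors gives \eqref{eq:three}. \qed

\subsection{Localized part (proof of Lemma~\ref{lem:sparsity})}
\label{sec:sparsity}

A violation consists of $k$ edges of some $H_B$ covering $v<\alpha'k$ vertices.
Choose these vertices, and then the at most $M$ of them that lie in $B$. At most
$M^{r-2}v^2$ edges are then possible. So the probability of a violation with
given $k$ and $v$ is at most
\[
 \Bigl(\frac{2en}v\Bigr)^{v}\Bigl(\frac{eM^{r-2}v^2p}k\Bigr)^k
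 \le\Bigl[\Bigl(\frac{2en}v\Bigr)^{\alpha'}e\alpha'M^{r-2}vp\Bigr]^k
 \le n^{-(\alpha-\alpha')k/2}.
\]
The sum over $k\ge1$ and $v<\alpha'k$ tends to zero. \qed

\section{Certificates for the second eigenvalue}\label{sec:cert}

In this section, $c:=\max(1,pn^{r/2})$, and $\xi_e$ is the indicator of
$e\in H$. For $R\subseteq[n]$ with $|R|\le r-3$, let
\[
 f_R(w):=\sum_{e\supseteq R,\ |e|=r}(\xi_e-p)\,w_{e\setminus R}.
\]

\begin{proposition}[Certifying the delocalized part]\label{prop:deloc}
For every $\gamma>0$ there are $\theta=\theta(\gamma)\in(0,1)$ and a number
$\Theta_\gamma$, computable from $(H,p)$ in polynomial time, with the following
properties. On every input, $|f_R(w)|\le\Theta_\gamma$ for all $R$ and all $w$
with $\|w\|_2\le1$ and $\|w\|_\infty\le\theta$. With high probability,
$\Theta_\gamma\le\gamma\sqrt c$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cert} from Proposition~\ref{prop:deloc}]
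Let $Q(x)=\ip{T-\E T,x^{\otimes r}}$, so that $\lambda=\|Q\|$. Let $Q_B$ be the
sum of the monomials of $Q$ with at most two variables outside $B$. If $u$ is
supported on $B$ and $w$ outside $B$, then
\begin{equation}\label{eq:links}
 Q(u+w)=Q_B(u+w)+r!\sum_{R\subseteq B,\ |R|\le r-3}u_Rf_R(w).
\end{equation}
Fix a small $\zeta>0$ and let $J=\lceil\zeta^{-2}\rceil$. Define constants
$b_0=1$, $\gamma_i=\zeta2^{-b_i}/r!$ and
$b_{i+1}=b_i+\lceil\theta(\gamma_i)^{-2}\rceil$. Set
\[
 \lambda':=\frac1{1-r\zeta}\max_{0\le i<J}
 \Bigl(\max_{|B|=b_i}\|Q_B\|+r!\,2^{b_i}\Theta_{\gamma_i}\Bigr).
\]

\emph{Soundness.} Let $x$ be a unit vector with $|Q(x)|=\lambda$, and rank its
coordinates by decreasing absolute value. For some $i<J$, the coordinates with
ranks in $(b_i,b_{i+1}]$ have norm at most $\zeta$. Deleting them changes $Q(x)$
by at most $r\zeta\lambda$. What remains is $u+w$, where $u$ has $b_i$
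coordinates and $\|w\|_\infty\le b_{i+1}^{-1/2}\le\theta(\gamma_i)$. So
\eqref{eq:links} gives $\lambda\le\lambda'$.

\emph{Running time.} There are polynomially many sets $B$. To estimate
$\|Q_B\|$, round $u$ towards zero to a grid of constant size, with error at most
$\zeta$. By the Lipschitz bound, this loses at most a factor $1-r\zeta$. For
fixed $u$, we must maximize a quadratic function of $w$ over a ball. This is the
trust-region problem, which is solvable in polynomial time. Thus we can compute
$\hat\lambda$ with $\lambda'\le\hat\lambda\le(1+C\zeta)\lambda'+\zeta$.

\emph{Accuracy.} We may assume that $c$ is bounded or tends to infinity. In the
first case, \eqref{eq:rhostar} gives
$\|Q_B\|\le\kappa\rho^*+O(pn)\le\lambda+o(1)$, and $\lambda\le C$. In the second
case, $\|Q_B\|\le2^r\lambda=o(\sqrt c)$. Indeed, $\lambda\le C$ if
$p\le n^{-5/4}$, and otherwise $c\ge n^{1/4}$ and \eqref{eq:ZZ} applies. In both
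cases $\hat\lambda\le\lambda+C\zeta\sqrt c$ with high probability, and we take
$\zeta$ small.
\end{proof}

It remains to prove Proposition~\ref{prop:deloc}. We say that an event holds
\emph{typically} if it fails with probability $O(n^{-r})$. This allows a union
bound over $R$.

\subsection{The relaxation}

Fix $R$ and let $j=r-|R|\ge3$. Write each $e\setminus R$ as an increasing
$j$-tuple. Cut it into blocks of lengths $(1,1,h-1,h-1)$ if $j=2h$, or $(1,h,h)$
if $j=2h+1$. Treating the possible blocks as vertices, we obtain a partite
hypergraph $G$ whose edges are independent and have probabilities at most
$\bar p:=cn^{-j/2}$. For some $n\le N\le n^r$, its vertex set $V$ has one of two
forms:
\begin{align*}
 \text{even case:}&\quad |V_1|=|V_2|=n,\quad|V_3|=|V_4|=N,
   &&\bar p=c/(nN), &&\mu:=c;\\
 \text{odd case:}&\quad |V_1|=n,\quad|V_2|=|V_3|=N,
   &&\bar p=c/(\sqrt nN), &&\mu:=c^2.
\end{align*}
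Let $f(x)=\sum_e(\xi_e-\E\xi_e)x_e$ be the centered polynomial of $G$, where
$x\in\R^V$.

\begin{definition}[Delocalized relaxation]
Fix an even $\ell\ge2$, and let $L=\ell^2$ and $\eta=\ell^{-6}$. A
\emph{pseudo-expectation} is a linear functional $\pE$ on polynomials of degree
at most $2L$ such that
\[
 \pE1=1,\qquad\pE P^2\ge0,\qquad\pE[(\|x\|_2^2-1)P]=0,\qquad
 \pE\|x\|_4^4\le\eta
\]
for all $P$ for which these expressions are defined. Let
$\SOS(f):=\max_{\pE}|\pE f|$.
\end{definition}

This is a standard bounded semidefinite program of polynomial size, and it can
be solved to any fixed accuracy in polynomial time. Pseudo-expectations satisfy
the Cauchy--Schwarz inequality. Moreover,
$\nu(u_1,\dots,u_L):=\pE\prod_sx_{u_s}^2$ is an exchangeable probability
distribution on $V^L$, with $\nu(u_1=u_2)\le\eta$.

\begin{lemma}[Value with random signs]\label{lem:signed}
Let $g=\sum_{e\in G}\sigma_ex_e$, with independent uniform signs $\sigma_e$.
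Typically, $\SOS(g)\le C\ell^{-1/4}\sqrt c$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:deloc} from Lemma~\ref{lem:signed}]
Take $\theta=\sqrt\eta$. The number $f_R(w)$ is the value of $f$ at a vector
whose restriction to each part is a tensor power of $w$. Each restriction lies
in $\{z:\|z\|_2\le1,\ \|z\|_\infty\le\theta\}$. For $n\ge\theta^{-2}$, the
extreme points of this set are unit vectors. Since $f$ is multilinear, we may
pass to extreme points and then normalize the whole vector. This gives
$|f_R(w)|\le16\SOS(f)$. We let $\Theta_\gamma$ be an upper estimate of
$16\max_R\SOS(f)$ with error at most $\gamma/2$.

Let $f'$ be an independent copy of $f$, and let $t=C\ell^{-1/4}\sqrt c$. For a
fixed $\pE$, the centered variable $\pE f'$ has variance at most
$\bar p\sum_e\pE x_e^2\le\bar p=o(t^2)$. Apply this to a maximizer $\pE$ for
$f$. Since the coefficients of $f-f'$ are independent and symmetric,
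\[
 \Pr(\SOS(f)>3t)\le2\Pr(\SOS(f-f')>2t)\le4\Pr(\SOS(g)>t)=O(n^{-r}).
\]
Take a union bound over $R$, and choose $\ell$ large in terms of $\gamma$.
\end{proof}

\subsection{Choosing the flattenings}

In the odd case, vertices of $V_1$ are called \emph{pivots}, and $\Gamma(i)$ is
the set of other vertices that share an edge with $i$. We call the odd case
\emph{sparse} if $c\le n^{1/4}$, and \emph{dense} otherwise. A pair of vertices
lies in at most $c/\sqrt n$ edges on average. So typically every pair lies in at
most $\Delta$ edges, where $\Delta=C$ in the sparse case and
$\Delta=C(\log n+c/\sqrt n)$ in the dense case. Typically, every vertex of
$V_2\cup V_3$ also lies in at most $2c\sqrt n$ edges. In the even case we put
$\Delta=1$. In all cases $\Delta\lesssim\mu$.

\begin{definition}[Quads]
In the even case, a \emph{quad} is an edge $(a,a',b,b')$ of $G$, with its sign.
In the odd case, it is an unordered pair of edges $(i,a,a')$, $(i,b,b')$ that
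meet only in their pivot $i$, with the product of their signs. In both cases
$a,a'$ are \emph{partners}, and so are $b,b'$. The two \emph{splittings} of the
quad are $\{a,b\}\mid\{a',b'\}$ and $\{a,b'\}\mid\{a',b\}$. The two pairs in a
splitting are its \emph{sides}.
\end{definition}

Pairing edges at a pivot is the usual Cauchy--Schwarz device for odd arity; see
for instance~\cite{AOW}.

\begin{lemma}[Two choices]\label{lem:choice}
Typically, one can choose a splitting of each quad, depending only on $G$, so
that each pair of vertices is a side of at most $D=C\mu$ quads.
\end{lemma}

\begin{proof}
For a non-pivot vertex $v$, let $G_v$ be the multigraph with one edge $\{b,b'\}$
for each quad in which $b,b'$ are partners and $v$ belongs to the other pair of
partners. It is bipartite, with two classes of the same size $m\in\{n,N\}$. In
the odd case, condition on the edges of $G$ through $v$, assuming that they obey
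the degree bounds above. In both cases, each pair has expected multiplicity at
most $2\mu/m$ in $G_v$. The number of edges of $G_v$ inside a given $s$-set is
thus a sum of independent terms in $[0,\Delta]$, with mean at most
$\mu s^2/(2m)$. Choose a constant $C'\ge e^2$ with $C'\mu/\Delta\ge2r+1$. By the
Chernoff bound, the probability that some set of some size $s$ spans $C'\mu s$
edges or more is at most
\[
 \sum_{s=1}^{2m}\binom{2m}s\Bigl(\frac s{2em}\Bigr)^{(2r+1)s}=O(n^{-2r}).
\]
So typically this happens for no $v$. By repeatedly removing a vertex of minimum
degree, we can then orient every $G_v$ with in-degrees at most $2C'\mu$.

Charge a quad to the pair $\{v,b\}$ if its edge in $G_v$ points to $b$. Each
pair is charged at most $4C'\mu$ times. The four possible sides of a quad form a
$4$-cycle, and those to which the quad is charged cover its four vertices. An
edge cover of a $4$-cycle contains a perfect matching. We take this matching as
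the splitting.
\end{proof}

\subsection{The Kikuchi matrix}

A \emph{state} is a tuple $u\in V^\ell$. A \emph{step} from $u$ selects two
positions and a quad that has the two selected entries as a side. It replaces
these entries, its \emph{inputs}, by their partners, its \emph{outputs}. In the
sparse odd case, we allow the step only if the other $\ell-2$ entries lie
outside $\Gamma(i)$, where $i$ is the pivot. Let $K(u,u')$ be the sum of the
signs of the quads over all steps from $u$ to $u'$. This matrix is symmetric.
Let $K^\circ$ be its restriction to states with distinct entries.

\begin{lemma}[Norm of the Kikuchi matrix]\label{lem:kikuchi}
Typically, $\|K^\circ\|\lesssim\sqrt\mu\,\ell^{3/2}$ and
$\|K\|\lesssim\sqrt\mu\,\ell^{7/2}$.
\end{lemma}

\begin{proof}
We encode closed walks in the manner of F\"uredi and Koml\'os~\cite{FK}. Let
$q=\lfloor\ell\log n/10\rfloor$. Let $\mathcal T$ be the event that the degree
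bounds and Lemma~\ref{lem:choice} hold. It does not depend on the signs.

Consider closed walks of $2q$ steps through states with distinct entries, using
quads of the \emph{complete} partite hypergraph. Call such a walk $W$
\emph{admissible} if:
\begin{itemize}
\item each of its $e(W)$ distinct edges is used at least twice;
\item each of its quads is always split in the same way, and each pair is a side
of at most $D$ of its quads;
\item in the sparse odd case, each pair lies in at most $\Delta$ of its edges,
and each step obeys the restriction on the other entries, with $\Gamma(i)$
computed from the edges of $W$.
\end{itemize}
Averaging over the signs and then over $G$ gives
\begin{equation}\label{eq:trace}
 \E\bigl[\one_{\mathcal T}\tr(K^\circ)^{2q}\bigr]
 \le\sum_{W\text{ admissible}}\bar p^{\,e(W)} .
\end{equation}

\emph{The weight of a shape.} A step is \emph{fresh} if its outputs, and its
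pivot in the odd case, occur neither in the initial state nor in an earlier
step. It is \emph{defective} if it uses a new edge but is not fresh. Let $t$ be
the larger of the numbers of defective steps in $W$ and in its time reversal.
The \emph{shape} of $W$ is its class under relabelings within the parts. If $W$
has $v_i$ vertices in $V_i$, its shape contributes to \eqref{eq:trace} at most
\begin{equation}\label{eq:weight}
 \bar p^{\,e(W)}\prod_i|V_i|^{v_i}\le|V|^\ell c^{e(W)}n^{-t/2}.
\end{equation}
To see this, follow the direction with $t$ defective steps. Assign a factor
$|V_i|$ to each new vertex of $V_i$, and a factor $\bar p/c$ to each new edge. A
fresh step, or a step without new edges, receives the factor $1$. A defective
step all of whose edges are new receives at most $1/n$. A step in the odd case
with exactly one new edge has at most one new vertex, which is an output. It
receives at most $N\bar p/c=n^{-1/2}$.

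\emph{Exceptional and ordinary quads.} The \emph{anchor} of a quad is the quad
itself in the even case, and its pivot in the odd case. An anchor is
\emph{exceptional} if it belongs to a defective step of $W$ or of its reversal.
There are at most $2t$ such anchors. Quads and steps are called exceptional if
their anchor is, and \emph{ordinary} otherwise. Each anchor belongs to at most
one fresh step. Hence at most $3t$ exceptional steps use a new edge, and the
exceptional quads contain $e_x\le6t$ edges.

An ordinary quad is the only quad of $W$ with its anchor, so it is used at least
twice. Its first use is fresh, and its last use is fresh in the reversed walk.
We say that it \emph{owns} the outputs of its first use and the inputs of its
last use. Ownership is invariant under reversal. Each vertex has at most two
owners, one for its first occurrence and one for its last.

Call an ordinary step \emph{cheap} if its quad has been used before and owns the
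inputs of the step. The last use of an ordinary quad is cheap in $W$, and the
first use is cheap in the reversal. Any other use has an owned side, which is
the input in one of the two directions. So every ordinary step is cheap in some
direction. At the cost of a factor $2$, we count only shapes in which at least
half of the $m_o$ ordinary steps are cheap. Let $m_x=2q-m_o$.

\emph{Counting shapes.} The pattern of the initial state has at most $C^q$
possibilities. For each step, we record a label of constant size. It gives the
type of the step and, for an ordinary quad, the sides that it owns. Given the
past and these labels, we count the choices for the next step. Since the entries
of a state are distinct, the inputs determine their positions.
\begin{itemize}
\item A fresh ordinary step is determined by two positions: $\ell^2$ choices. We
also assign to it the factor $\mu$ that its edges contribute to $c^{e(W)}$.
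\item A cheap step is determined by one position and one owner of the entry in
that position: $2\ell$ choices.
\item Any other ordinary step is determined by two positions and an earlier quad
with that side: $D\ell^2$ choices.
\item An exceptional step with a new edge has at most $(Cq)^C$ choices.
\item An exceptional step without new edges has at most $Ct$ choices in the even
case. In the dense odd case it has at most $Ct^2$, as we choose two of the $e_x$
edges. In the sparse odd case, choose the pivot $i$. The inputs are the only two
entries of the state that are neighbors of $i$ through the edges seen so far. So
there are at most $2t\Delta^2\le Ct$ choices.
\end{itemize}
The ordinary steps therefore contribute at most
$(C\mu\ell^2)^{m_o/2}(C\ell)^{m_o/2}=(C\sqrt\mu\,\ell^{3/2})^{m_o}$.

Since each edge is used at least twice, $e_x\le m_x/2$ in the even case and
$e_x\le m_x$ in the odd case. Thus $c^{e_x}\le\mu^{m_x/2}$. In the dense odd
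case we have $c\ge\sqrt\ell$, and hence also
$c^{e_x}\ell^{2m_x}\le(c\,\ell^{3/2})^{m_x}\ell^{e_x/2}$. Now use
$t\le\ell(1+t/\ell)$ and $\ell\le q$. In every case, the exceptional steps and
the factor $c^{e_x}$ together contribute at most
\[
 (C\sqrt\mu\,\ell^{3/2})^{m_x}\,(1+t/\ell)^{4q}\,(Cq)^{Ct}.
\]
By the choice of $q$, we have $(1+t/\ell)^{4q}\le n^{2t/5}$ and
$|V|^\ell\le C^q$. With \eqref{eq:weight}, the sum in \eqref{eq:trace} is at
most
\[
 (C\sqrt\mu\,\ell^{3/2})^{2q}\sum_{t\ge0}\bigl((Cq)^Cn^{-1/10}\bigr)^t
 \le2\,(C\sqrt\mu\,\ell^{3/2})^{2q}.
\]
As $n^r\le C^q$, Markov's inequality gives the bound on $\|K^\circ\|$.

Distinctness of the entries was used only to recover the positions of the
inputs. For $K$, we record these positions at every step, which costs a further
factor $\ell^2$ per step.
\end{proof}

\subsection{Bounding the relaxation (proof of Lemma~\ref{lem:signed})}

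In the sparse odd case, let $\psi_i=\sum_{v\notin\Gamma(i)}x_v^2$. In the other
cases, read $\psi_i$ as $1$. Define
\[
 \Phi_\ell:=\sum_{\text{quads}}\sigma\,x_ax_{a'}x_bx_{b'}\,\psi_i^{\ell-2},
\]
where $\sigma$ is the sign of the quad and $i$ is its pivot. On the unit sphere,
$\ip{x^{\otimes\ell},Kx^{\otimes\ell}}=2\ell(\ell-1)\Phi_\ell$.

Let $\pE$ be any pseudo-expectation. The matrix
$Z=\pE[x^{\otimes\ell}(x^{\otimes\ell})^{\mathsf T}]$ is positive semidefinite
with trace $1$. Let $\Pi$ be the projection onto states with distinct entries.
Then $\tr((I-\Pi)Z)\le\ell^2\eta$, so Cauchy--Schwarz gives
$|\tr(KZ)|\le\|K^\circ\|+2\|K\|\ell\sqrt\eta$. We apply this and
Lemma~\ref{lem:kikuchi} at level $\ell$ and also at level $2$. Since
$\eta=\ell^{-6}$, we obtain
\begin{equation}\label{eq:phi}
 |\pE\Phi_\ell|\lesssim\sqrt{\mu/\ell},\qquad|\pE\Phi_2|\lesssim\sqrt\mu .
\end{equation}
In the even case $g=\Phi_\ell$, and the proof is complete.

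In the odd case $\sqrt\mu=c$. Write $g=\sum_{i\in V_1}x_ig_i$. Then
\begin{equation}\label{eq:square}
 \sum_i\psi_i^{\ell-2}g_i^2=2\Phi_\ell+Y_\ell ,
\end{equation}
where $Y_\ell$ collects the ordered pairs of edges, possibly equal, that share
their pivot and at least one other vertex.

\paragraph{Dense odd case.} For $a\in V_2\cup V_3$, let $A_a$ be the signed
matrix of the edges through $a$, with rows indexed by pivots. Its rows and
columns have at most $\Delta$ nonzero entries. The tail bound for matrix
Rademacher series~\cite{Tropp} gives
$\Pr(\|A_a\|>s)\le|V|e^{-s^2/(2\Delta)}$. So typically
$\|A_a\|^2\lesssim\Delta\log n=o(c)$ for all $a$. Since
\[
 Y_\ell=\sum_{a\in V_2\cup V_3}x_a^2\|A_ax\|_2^2
 -\sum_{(i,a,a')\in G}x_a^2x_{a'}^2,
\]
we get $\pE Y_\ell\le o(c)$. Hence
$|\pE g|^2\le\pE\sum_ig_i^2\lesssim c\,\ell^{-1/2}$.

\paragraph{Sparse odd case.} For a fixed set of $L$ vertices, the number of
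edges with at least two vertices in the set has mean at most $L^2n^{-1/4}$. By
the Chernoff bound and a union bound, typically this number is at most $CL$ for
every such set. Let $\beta$ be the $\nu$-probability that $u_1$ and $u_2$ are
distinct and lie in a common edge. The entries $u_1,\dots,u_L$ are distinct
except with probability $L^2\eta$. So by exchangeability,
\[
 \beta\lesssim1/L+L^2\eta\lesssim\ell^{-2}.
\]
Each edge shares its pivot and another vertex with at most $2\Delta$ edges. By
AM--GM and the definition of $\nu$,
\[
 \pE Y_\ell\le2\Delta\sum_{(i,a,a')\in G}\pE\,x_a^2x_{a'}^2\le2\Delta^2\beta ,
\]
and the same bound holds for $Y_2$. Put $\varphi_i=\psi_i^{\ell/2-1}$. By
\eqref{eq:phi} and \eqref{eq:square},
\[
 \pE\sum_i\varphi_i^2g_i^2\lesssim c\,\ell^{-1/2},\qquad
 \pE\sum_ig_i^2\lesssim c .
\]
Moreover, $\pE\sum_ix_i^2(1-\varphi_i)^2$ is at most the $\nu$-probability that
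$u_1$ is a pivot and one of $u_2,\dots,u_{\ell/2}$ lies in $\Gamma(u_1)$. This
probability is at most $\ell\beta\lesssim1/\ell$. Finally, write
$g=\sum_ix_i\varphi_ig_i+\sum_ix_i(1-\varphi_i)g_i$ and apply Cauchy--Schwarz to
both sums:
\[
 |\pE g|\le\Bigl(\pE\sum_i\varphi_i^2g_i^2\Bigr)^{1/2}
 +\Bigl(\pE\sum_ix_i^2(1-\varphi_i)^2\Bigr)^{1/2}
  \Bigl(\pE\sum_ig_i^2\Bigr)^{1/2}
 \lesssim\ell^{-1/4}\sqrt c .
\]
This proves Lemma~\ref{lem:signed}, and with it Theorem~\ref{thm:cert}. \qed

\end{document}
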